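# The radius of statistical efficiency of algebraic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutler, Díaz and Drusvyatskiy defined the radius of statistical efficiency as the Wasserstein distance from a data distribution to those with singular Fisher information. They related it to the conditioning of the problem under growth and slope hypotheses, and treated matrix recovery in rank one. We remove the growth hypothesis. For semialgebraic models with bounded moments we also remove the slope hypothesis. For every polynomial regression model of degree $D$ with Gaussian features, we prove that the radius is at least $\frac{2}{5D}\sqrt{\lambda_{\min}(\Sigma)}$; this bound is dimension-free and of optimal order in $D$. We extend the results on phase retrieval and bilinear sensing to all ranks. We also settle their question on bilinear sensing by replacing a product of condition numbers with the optimal constant $2$.

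## 1. Setting and previous results

We follow [CDD]. In a supervised problem the features $x\in\mathbb R^d$ have law $\mu$. Let $T$ be the tangent space of the parameter manifold at the true parameter. The Hessian of the population loss on $T$, called the Fisher information, is $\mathbb E_\mu F(x)$, where $F$ is continuous and positive semidefinite. Put

$$f_u(x)=\langle u,F(x)u\rangle,\qquad J(\mu)=\min_{u\in T,\ |u|=1}\mathbb E_\mu f_u,$$

$$\mathcal E=\{\nu\in\mathcal Q:J(\nu)=0\},\qquad R(\mu)=W_2(\mu,\mathcal E).$$

In the notation of [CDD], $R=\mathrm{RSE}$ and $J=1/\mathrm{REG}$. The admissible class $\mathcal Q\subset\mathcal P_2$ is any class that contains the finitely supported laws and on which $F$ is integrable. We assume $\mathcal E\neq\emptyset$, since otherwise $R\equiv\infty$.

We improve the following three results of [CDD]. We know of no later improvement of them.

**The general reciprocal law** [CDD, Theorem 2.2]. Let $F$ be $C^1$ and $q_1,q_2\in[0,1)$. Assume:

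- **(G)** $\|DF(x)\|\lesssim 1+|x|$.
- **(S)** Every $\nu\in\mathcal P_2\setminus\mathcal E$ has a unit vector $u$ attaining $J(\nu)$ with $J(\nu)^{q_1}\lesssim\|\nabla f_u\|_{L^2(\nu)}\lesssim J(\nu)^{q_2}$.

Then $J^{1-q_2}\lesssim R\lesssim J^{1-q_1}$.

The authors call these assumptions the main drawback of the theorem. Condition (G) already excludes phase retrieval, where $F$ is quartic. Condition (S) can fail arbitrarily close to $\mathcal E$: take $F(x)=(x^2-1)^2/(1+x^2)$ and $\nu=(1-\epsilon)\delta_1+\epsilon\delta_0$.

**Rank-one phase retrieval** [CDD, §5.1]. For $\mu=N(0,\Sigma)$,
$$(1-2/\pi)\lambda_{\min}(\Sigma)\le R^2\le\lambda_{\min}(\Sigma).$$
The proof uses the fact that ill-posed laws live on two hyperplanes, which is special to rank one.

**Rank-one bilinear sensing** [CDD, §5.2]. The ratio $R^2/J$ is determined up to the factor $(\kappa(\Sigma_1)\kappa(\Sigma_2)+1)/2$, where $\kappa$ is the condition number. Whether this dependence is tight is left open there.

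## 2. New results

### General models

Write $\mathcal B=\{\mu:\mathbb E_\mu|x|^s\le B\}$, where $B>0$.

**Theorem 1.**

**(a)** Let $F$ be continuous and semialgebraic, and choose $m\ge2$ with $\|F(x)\|\lesssim(1+|x|)^m$. (Such an $m$ always exists.) For every $s>m$ and every $B$ there are $C,\alpha,\beta>0$ such that
$$C^{-1}J(\mu)^{\beta}\le R(\mu)\le C\,J(\mu)^{\alpha}\qquad\text{for all }\mu\in\mathcal B .$$

**(b)** Consider an unsupervised problem $\min_{\theta\in\mathcal M}\mathbb E_\mu\ell(\theta;x)$. Let $\mathcal M$ be a compact semialgebraic $C^2$ manifold, and let $\ell$ be a polynomial in $(\theta,x)$ of degree at most $m$ in $x$. Define $J(\mu)$ as the least Hessian eigenvalue over all global minimizers, and define $\mathcal E$ and $R$ from $J$ as above. For $s>m\ge 2$ there are $C,\alpha>0$ with $R\le CJ^\alpha$ on $\mathcal B$.

**(c)** Let $F$ be $C^1$, with no growth or semialgebraicity assumption. Fix $c>0$ and $q\in[0,1)$. Suppose that every empirical law $\nu=\frac1n\sum_i\delta_{x_i}$ with $J(\nu)>0$ has a minimizing $u$ with $\|\nabla f_u\|_{L^2(\nu)}\ge cJ(\nu)^q$. Then $J^{1-q}\ge c(1-q)R$ on all of $\mathcal Q$. The same statement holds with both inequalities reversed.

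Part (c) contains [CDD, Theorem 2.2] and shows that (G) is unnecessary. Part (a) needs neither (G) nor (S), but its exponents are not explicit.

The condition $s>m$ in (a) cannot be relaxed to $s=m$. Let $\mu_n=(1-n^{-m})\delta_0+n^{-m}\delta_n$, which has $m$-th moment $1$. For $F=x^4$ and $m=4$, we have $J(\mu_n)=1$ while $R(\mu_n)\to0$. For $F=x^2/(1+x^2)$ and $m=2$, we have $R(\mu_n)=1$ while $J(\mu_n)\to0$. Semialgebraicity cannot simply be dropped either, as $F=e^{-1/x^2}$ with point masses near $0$ shows.

### Polynomial regression

A *polynomial model of degree $D$* is least-squares estimation of $p_\star$ from $y=p_\star(x)+\text{noise}$. Here $p_\star$ lies in a $C^2$ manifold $\mathcal M$ of polynomials of degree at most $D$, and the noise is centered and independent of $x$. Tangent vectors are polynomials $p$, and $f_p(x)=p(x)^2$.

Call the model *invariant* if $p_\star$ is nonconstant and $p_\star\circ A\in\mathcal M$ for all matrices $A$ near the identity. Examples are symmetric matrices of fixed rank and, at smooth points, symmetric tensors of fixed rank and fully connected polynomial networks. For a homogeneous polynomial (a form) $p$, let $\|p\|_F$ be the Frobenius norm of its symmetric tensor.

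**Theorem 2.** Consider a polynomial model of degree $D$, and let $\lambda=\lambda_{\min}(\Sigma)$.

**(a)** Let $\mu$ be the law of $x_0+\xi$, where $\xi\sim N(0,\Sigma)$ and $x_0$ is any independent square-integrable vector. Then
$$R(\mu)\ge\frac{2}{5D}\sqrt\lambda .$$

**(b)** If the model is invariant and $\mu=N(0,\Sigma)$, then also $R\le\sqrt\lambda$. If, in addition, $\mathcal M$ consists of forms of degree $D$ with the Frobenius metric, then
$$D!\,R^{2D}\le J\le 25D^4\,\Gamma R^2,\qquad \Gamma=\inf_{a:\ \partial_ap_\star\ne0}\frac{\mathbb E_\mu(\partial_ap_\star)^2}{\|\partial_ap_\star\|_F^2}.$$

**(c)** The order $1/D$ in (a) is optimal. For the model of all forms of degree $D$, with $d\ge2$ and $\mu=N(0,I)$, one has $R\le\pi/(\sqrt6D)$.

The key step is an inequality about zero sets. Define $\psi(t)=\int_t^\infty e^{-z^2/2}\,dz/z$.

**Theorem 3.** Let $p\not\equiv0$ be a real polynomial on $\mathbb R^d$ of degree at most $D$ that has a real zero. Let $\rho(x)=\operatorname{dist}(x,\{p=0\})$ and $g\sim N(0,I_d)$. For every $\epsilon>0$,
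$$\mathbb E\,\psi(\rho(g)/\epsilon)\le D\operatorname{arsinh}\epsilon .\tag{1}$$
Consequently $\mathbb P(\rho(g)\le t)\le\frac52Dt$ for all $t>0$, and $\mathbb E\rho(g)\ge\frac2{5D}$.

The tube estimates of [BCL, BL], for balls and spheres, depend on the dimension. Kane [K] proved the sharp dimension-free bound on Gaussian surface area, which concerns the limit $t\to0$. The derivative bounds of Kelley and Meka [KM], combined with Taylor's formula, give $\mathbb P(\rho(g)\le t)=O(D^3t)$. A bound $O(t)$ for ellipsoids appears in [E]. Our proof uses a complex version of Kane's rotation argument.

### Matrix recovery in every rank

In bilinear sensing, $y=x_1^\top M_\star x_2+\text{noise}$. As in [CDD], the admissible laws for this problem are product laws with finite fourth moments. Let $M_\star$ have any rank $r\ge1$, with column space $U_1$ and row space $U_2$, and estimate over the matrices of rank $r$. Put
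$$\Sigma_i=\mathbb E x_ix_i^\top,\qquad \lambda_i=\lambda_{\min}(\Sigma_i),\qquad \gamma_i=\min_{u\in U_i,\,|u|=1}u^\top\Sigma_iu .$$

**Theorem 4.** In every rank, $R^2=\min(\lambda_1,\lambda_2)$. If $R>0$, then
$$1\le\frac{\min(\gamma_1\lambda_2,\gamma_2\lambda_1)}{J}\le2-\max\Big(\frac{\lambda_1}{\gamma_1},\frac{\lambda_2}{\gamma_2}\Big)<2 .$$
The constant $2$ is optimal, already for $2\times2$ matrices of rank one.

So the dependence on condition numbers in [CDD] is not tight and can be removed entirely.

In quadratic sensing, $y=x^\top M_\star x+\text{noise}$, and we estimate over the positive semidefinite matrices of rank $r$. The case $r=1$ is phase retrieval. Let $U$ be the range of $M_\star$.

**Theorem 5.**

**(a)** Let $\mu=N(0,\Sigma)$, with $\lambda=\lambda_{\min}(\Sigma)>0$ and $\gamma=\min_{u\in U,|u|=1}u^\top\Sigma u$. In every rank and dimension,
$$\lambda/25\le R^2\le\lambda,\qquad \lambda\gamma\le J\le3\lambda\gamma .$$

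**(b)** For every $\mu$ with finite fourth moments,
$$R^8\le2r\,(\mathbb E_\mu|x|^2)^2\,J .$$
If $r=1$, then $R^4\le J$.

**(c)** Even among laws supported in the unit ball, the exponent $4$ cannot be lowered when $r=1$, and the exponent $8$ cannot be lowered when $r\ge2$ and $d\ge3$.

For $r=1$, the constant $1-2/\pi$ of [CDD] is better than our $1/25$, and $R^4\le J$ follows easily from their formulas. The new content of Theorem 5 is the case $r\ge2$.

## 3. Proof of Theorem 1

Let $Z_u=\{f_u=0\}$ and $\rho_u(x)=\operatorname{dist}(x,Z_u)$, with $\rho_u=\infty$ if $Z_u$ is empty. The following lemma is the argument of [CDD] for phase retrieval, stated in general.

**Lemma 6.** In a supervised problem, $R(\mu)^2=\inf_{|u|=1}\mathbb E_\mu\rho_u^2$ for every $\mu\in\mathcal P_2$.

*Proof.* A law in $\mathcal Q$ belongs to $\mathcal E$ exactly when it is concentrated on some $Z_u$. Every coupling of $\mu$ with such a law costs at least $\mathbb E_\mu\rho_u^2$.

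Conversely, take a dense sequence $(z_j)$ in a nonempty $Z_u$, and move $x$ to the nearest of $z_1,\dots,z_n$. The image law lies in $\mathcal E$. By dominated convergence, the cost tends to $\mathbb E_\mu\rho_u^2$. ∎

### 3.1 A Łojasiewicz inequality for measures

We use three standard facts.

1. Sets defined by first-order formulas from semialgebraic data are semialgebraic. A positive semialgebraic function $\tau$ on $(0,1)$ satisfies $\tau(\epsilon)>\epsilon^N$ for some $N\ge1$ and all small $\epsilon$ [BCR, Chapter 2].
2. The mean of an integrable map $\Psi:X\to\mathbb R^n$ under a probability measure on $X$ lies in the convex hull of $\Psi(X)$. This is Richter's theorem [Ri].
3. Let $s>m\ge2$. Then $\mathcal B$ is weakly compact. By uniform integrability, weak convergence in $\mathcal B$ implies $W_2$-convergence, and also convergence of the integrals of continuous functions of growth $O(|x|^m)$ [V, Chapter 6].

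The use of fact 1 follows the classical proof of the semialgebraic Łojasiewicz inequality. The additional idea is to decompose a law into laws with boundedly many atoms and to move all of them to *the same* moment vector.

**Proposition 7.** Let $\Phi:\mathbb R^d\to\mathbb R^n$ be continuous and semialgebraic, with $|\Phi(x)|\lesssim(1+|x|)^m$. Let $\Lambda:\mathbb R^n\to[0,\infty)$ be lower semicontinuous and semialgebraic. Let $s>m\ge2$, with $s$ rational. Then there are $N,\epsilon_0>0$ with the following property. If $0<\epsilon<\epsilon_0$, $\mu\in\mathcal B$ and $\Lambda(\mathbb E_\mu\Phi)\le\epsilon^N$, then some finitely supported law $\nu$ satisfies
$$\Lambda(\mathbb E_\nu\Phi)=0,\qquad W_2(\mu,\nu)\le2\epsilon .$$

*Proof.* Let $\mathcal A$ be the set of laws in $\mathcal B$ supported on at most $n+2$ points. It is weakly closed, hence compact. Put $\mathcal A_y=\{\sigma\in\mathcal A:\mathbb E_\sigma\Phi=y\}$. The set $K=\{y:\mathcal A_y\neq\emptyset\}$ is compact by fact 3. Consider the statement

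> $P(\epsilon,t)$: for every $y\in K$ with $\Lambda(y)\le t$, there is $y'$ with $\Lambda(y')=0$ such that each law in $\mathcal A_y$ is within $W_2$-distance $\epsilon$ of a law in $\mathcal A_{y'}$.

*Step 1: for each $\epsilon>0$, the statement holds for some $t>0$.* Otherwise there are $y_j\in K$ with $\Lambda(y_j)\to0$ for which no $y'$ works. Pass to a subsequence with $y_j\to y'$. Lower semicontinuity gives $\Lambda(y')=0$. Since this $y'$ does not work, there are $\sigma_j\in\mathcal A_{y_j}$ at distance more than $\epsilon$ from every law in $\mathcal A_{y'}$. But a subsequence of $(\sigma_j)$ converges in $W_2$ to a law in $\mathcal A_{y'}$, a contradiction.

*Step 2: one can take $t=\epsilon^N$.* A law in $\mathcal A$ is described by $n+2$ points and weights. The condition $W_2\le\epsilon$ asserts the existence of a coupling matrix of cost at most $\epsilon^2$. Thus $P(\epsilon,t)$ is a first-order statement, and
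$$\tau(\epsilon)=\sup\{t\le1:P(\epsilon,t)\}$$
is positive and semialgebraic. Decreasing $t$ preserves $P(\epsilon,t)$. By fact 1, $P(\epsilon,\epsilon^N)$ holds for all $\epsilon$ below some $\epsilon_0$.

*Step 3: finitely supported $\mu$.* Put $y=\mathbb E_\mu\Phi$. Consider the nonnegative weights on $\operatorname{supp}\mu$ that give the same integrals of $1$, $\Phi$ and $|x|^s$ as $\mu$ does. They form a polytope defined by $n+2$ equations, so each vertex has at most $n+2$ nonzero entries. Hence $\mu=\sum_jc_j\sigma_j$ is a finite convex combination of laws $\sigma_j\in\mathcal A_y$.

Take $y'$ from $P(\epsilon,\epsilon^N)$, and choose $\sigma_j'\in\mathcal A_{y'}$ within $\epsilon$ of $\sigma_j$. Then $\nu=\sum_jc_j\sigma'_j$ has $\mathbb E_\nu\Phi=y'$. Mixing the couplings gives $W_2(\mu,\nu)\le\epsilon$.

*Step 4: general $\mu$.* Partition $\mathbb R^d$ into $\{|x|>L\}$ and finitely many Borel cells of diameter at most $1/L$. By fact 2, on each piece we can replace $\mu$ by a finitely supported measure on that piece with the same integrals of $1$, $\Phi$ and $|x|^s$. The resulting laws $\mu_L\in\mathcal B$ converge weakly to $\mu$, hence in $W_2$. Apply Step 3 to a $\mu_L$ within $\epsilon$ of $\mu$. ∎

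### 3.2 Parts (a) and (b)

By decreasing $s$ slightly and enlarging $B$, we may assume that $s$ is rational.

*Upper bounds.* For (a), take $\Phi=F$ and $\Lambda=\max(\lambda_{\min},0)$.

For (b), let $\Phi$ list the monomials of degree at most $m$. The objective is then $\theta\mapsto\langle y,c(\theta)\rangle$, where $y=\mathbb E_\mu\Phi$ and $c$ is a polynomial map. For any $y$, let $\Lambda(y)\ge0$ be the least Hessian eigenvalue over the global minimizers of this function on $\mathcal M$.

The set of pairs ($y$, minimizer) is closed, $\mathcal M$ is compact, and the Riemannian Hessian is continuous in $(y,\theta)$. So the least value is attained and $\Lambda$ is lower semicontinuous. At a minimizer $\theta$, the least eigenvalue equals
$$\liminf_{\mathcal M\ni\theta'\to\theta}\frac{2\langle y,c(\theta')-c(\theta)\rangle}{|\theta'-\theta|^2},$$
so $\Lambda$ is semialgebraic.

In both cases $J(\mu)=\Lambda(\mathbb E_\mu\Phi)$. Proposition 7 gives $R\le2J^{1/N}$ whenever $J<\epsilon_0^N$. Since $R$ is bounded on $\mathcal B$, we get $R\le CJ^{1/N}$ on all of $\mathcal B$.

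*Lower bound in (a).* By uniform continuity on balls and fact 1, there is $N'$ such that, for all large $L$,
$$|x|\le L,\quad|x-z|\le L^{-N'}\quad\Longrightarrow\quad\|F(x)-F(z)\|\le1/L .$$

Suppose $R(\mu)^2<L^{-2N'-s}$. By Lemma 6 there is a unit $u$ with $\mathbb E_\mu\rho_u^2<L^{-2N'-s}$. Let $G=\{x:|x|\le L,\ \rho_u(x)\le L^{-N'}\}$. On $G$ we have $f_u\le1/L$, and Markov's inequality gives $\mu(G^c)\le(B+1)L^{-s}$. By Hölder's inequality,
$$J(\mu)\le\mathbb E_\mu f_u\le L^{-1}+C\mu(G^c)^{1-m/s}\le C'L^{-\min(1,\,s-m)} .$$
For small $R>0$, take $L=(2R^2)^{-1/(2N'+s)}$. For $R=0$, let $L\to\infty$. The remaining values of $R$ are covered because $J$ is bounded on $\mathcal B$. ∎

### 3.3 Part (c)

It suffices to treat empirical laws. Indeed, for an i.i.d. sample from $\mu\in\mathcal Q$, the empirical laws almost surely satisfy $W_2(\mu_n,\mu)\to0$ and $\mathbb E_{\mu_n}F\to\mathbb E_\mu F$, and $R$ is $1$-Lipschitz.

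Give $(\mathbb R^d)^n$ the norm $\|\mathbf x\|^2=\frac1n\sum_i|x_i|^2$, and let $\mu_{\mathbf x}$ be the empirical law of $\mathbf x$. Put
$$j_u(\mathbf x)=\frac1n\sum_if_u(x_i),\qquad j=\min_{|u|=1}j_u .$$
Then $j(\mathbf x)=J(\mu_{\mathbf x})$ and $\|\nabla j_u(\mathbf x)\|=\|\nabla f_u\|_{L^2(\mu_{\mathbf x})}$.

Assume the lower slope bound. We use the standard penalization argument behind Ekeland's principle. Fix $\mathbf x$ and $0<c'<c(1-q)$. Let $\mathbf y$ minimize the continuous coercive function $j^{1-q}+c'\|\cdot-\mathbf x\|$. For every $u$ attaining $j(\mathbf y)$, the point $\mathbf y$ also minimizes $j_u^{1-q}+c'\|\cdot-\mathbf x\|$. If $j(\mathbf y)>0$, this forces
$$(1-q)\,j(\mathbf y)^{-q}\|\nabla j_u(\mathbf y)\|\le c',$$
contrary to the hypothesis. So $j(\mathbf y)=0$, and
$$c'R(\mu_{\mathbf x})\le c'\|\mathbf y-\mathbf x\|\le j(\mathbf x)^{1-q}.$$
Let $c'\uparrow c(1-q)$.

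Now assume the upper slope bound. The function $j$ is locally Lipschitz. Wherever it is differentiable, $\nabla j=\nabla j_u$ for every minimizing $u$, and $\nabla j=0$ if $j=0$. For $\eta>0$, the locally Lipschitz function $(j+\eta)^{1-q}$ therefore has gradient of norm at most $c(1-q)$ almost everywhere. Letting $\eta\to0$ shows that $j^{1-q}$ is $c(1-q)$-Lipschitz. Moving each $x_i$ to a nearest point of a nonempty $Z_v$ gives
$$j(\mathbf x)^{1-q}\le c(1-q)\,(\mathbb E_{\mu_{\mathbf x}}\rho_v^2)^{1/2}.$$
Lemma 6 finishes the proof. ∎

## 4. Polynomial models

### Proof of Theorem 3

For a polynomial $P$ in one complex variable, Jensen's formula shows that the mean of $\log|P|$ over the circle $|z|=t$ is nondecreasing in $t$ and is at least $\log|P(0)|$. If $P(0)\ne0$ and $P(z_0)=0$, this mean is at least $\log|P(0)|+\log^+(t/|z_0|)$.

We also use the standard fact that $\log|Q|$ is integrable for every nonzero polynomial $Q$ in independent Gaussian variables. This justifies the uses of Fubini's theorem below.

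Let $w=g'+ig''$, where $g,g',g''$ are independent standard Gaussian vectors. We bound $\mathbb E\log|p(g+\epsilon w)|-\mathbb E\log|p(g)|$ from both sides.

*Lower bound.* Fix $x\in\mathbb R^d$ with $p(x)\ne0$, and a real unit vector $h$ with $p(x+\rho(x)h)=0$. Write $w=\zeta h+w_\perp$, where $\zeta=h^\top w$. The variables $\zeta$ and $w_\perp$ are independent, and each has a law invariant under multiplication by $e^{i\varphi}$.

Average $\log|p(x+\epsilon\zeta h+z\epsilon w_\perp)|$ over $|z|=1$ and compare with $z=0$. Taking expectations gives
$$\mathbb E\log|p(x+\epsilon w)|\ge\mathbb E\log|p(x+\epsilon\zeta h)| .$$
Next apply Jensen's formula to $z\mapsto p(x+zh)$ on the circle $|z|=\epsilon|\zeta|$. This polynomial vanishes at $\rho(x)$, so
$$\mathbb E\log|p(x+\epsilon w)|-\log|p(x)|\ge\mathbb E\log^+\frac{\epsilon|\zeta|}{\rho(x)}=\psi\Big(\frac{\rho(x)}\epsilon\Big).\tag{2}$$
The last equality uses $\mathbb P(|\zeta|>z)=e^{-z^2/2}$.

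*Upper bound.* Write $\epsilon=\sinh\eta$. For independent standard Gaussian vectors $a,b$, put $H(z)=p(a\cos z+b\sin z)$. For real $\varphi$, the vectors
$$a_\varphi=a\cos\varphi+b\sin\varphi,\qquad b_\varphi=-a\sin\varphi+b\cos\varphi$$
are again independent standard Gaussians, and
$$H(\varphi)=p(a_\varphi),\qquad H(\varphi+i\eta)=p(a_\varphi\cosh\eta+i\,b_\varphi\sinh\eta).$$
Thus $H(\varphi)$ has the law of $p(g)$. Since $\cosh^2\eta=1+\epsilon^2$, the variable $H(\varphi+i\eta)$ has the law of $p(g+\epsilon w)$.

Because $\deg p\le D$, we can write $H(z)=e^{-iDz}P(e^{iz})$ with $P$ a polynomial. Hence
$$|H(\varphi)|=|P(e^{i\varphi})|,\qquad |H(\varphi+i\eta)|=e^{D\eta}|P(e^{-\eta}e^{i\varphi})|.$$
By monotonicity of circular means,
$$\frac1{2\pi}\int_0^{2\pi}\log|H(\varphi+i\eta)|\,d\varphi\le D\eta+\frac1{2\pi}\int_0^{2\pi}\log|H(\varphi)|\,d\varphi .$$
Taking expectations gives
$$\mathbb E\log|p(g+\epsilon w)|-\mathbb E\log|p(g)|\le D\eta .\tag{3}$$
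Since $p(g)\neq0$ almost surely, integrating (2) over $x=g$ and using (3) proves (1).

*Consequences.* The function $\psi$ is positive, decreasing and convex. The series for the exponential integral $E_1$ gives
$$\psi(\tfrac12)=\tfrac12E_1(\tfrac18)\ge\tfrac12\big(\log8-0.578+\tfrac18-\tfrac1{256}\big)>\tfrac45 .$$
Also $\operatorname{arsinh}\epsilon\le\epsilon$. Taking $\epsilon=2t$ in (1) gives $\frac45\mathbb P(\rho(g)\le t)\le2Dt$. Taking $\epsilon=2\mathbb E\rho(g)$ and using convexity gives $\frac45\le2D\,\mathbb E\rho(g)$. ∎

### Proof of Theorem 2

**(a)** Assume $\lambda>0$. In law, $x=x'+\sqrt\lambda\,g$, where $g$ is a standard Gaussian vector independent of $x'$. Let $p\in T$ be nonzero and have a real zero. Condition on $x'$ and apply Theorem 3 to $z\mapsto p(x'+\sqrt\lambda z)$. This gives
$$(\mathbb E_\mu\rho_p^2)^{1/2}\ge\mathbb E_\mu\rho_p\ge\frac{2\sqrt\lambda}{5D}.$$
Now use Lemma 6.

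**(b)** Differentiating $p_\star\circ(I+tav^\top)$ at $t=0$ shows that $\langle v,x\rangle\,\partial_ap_\star(x)\in T$. For a unit vector $v$ and suitable $a$, this polynomial is nonzero and vanishes on $v^\perp$. By Lemma 6, for **any** law $\mu$,
$$R(\mu)^2\le\mathbb E_\mu\langle v,x\rangle^2\qquad\text{whenever }|v|=1.\tag{4}$$
For $\mu=N(0,\Sigma)$ this gives $R^2\le\lambda$.

Let $p$ be a form of degree $D$ with symmetric tensor $\Delta$. The degree-$D$ Hermite component of $p(\Sigma^{1/2}g)$ has squared $L^2$ norm
$$D!\,\|(\Sigma^{1/2})^{\otimes D}\Delta\|_F^2\ge D!\,\lambda^D\|p\|_F^2.$$
Hence $J\ge D!\,\lambda^D\ge D!\,R^{2D}$.

For the upper bound, choose orthonormal coordinates with $\Sigma e_1=\lambda e_1$. Take $p=x_1h$, where $h=\partial_ap_\star\neq0$. In terms of monomial coefficients, $\|p\|_F^2=\sum_\alpha p_\alpha^2\,\alpha!/D!$, so $\|p\|_F^2\ge\|h\|_F^2/D$.

The orthonormal Hermite polynomials satisfy $tH_n=\sqrt{n+1}H_{n+1}+\sqrt nH_{n-1}$. So multiplication by $g_1$ has $L^2$ norm at most $2\sqrt D$ on polynomials of degree less than $D$. Since $x_1=\sqrt\lambda g_1$, we get $\mathbb Ep^2\le4D\lambda\,\mathbb Eh^2$. Therefore $J\le4D^2\lambda\Gamma$. Finally, (a) gives $\lambda\le\frac{25}4D^2R^2$.

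**(c)** In the $(x_1,x_2)$-plane, the form $\operatorname{Im}(x_1+ix_2)^D$ vanishes on $D$ equally spaced lines through the origin. The angle $\varphi$ from $(g_1,g_2)$ to the nearest line is uniform on $[-\frac\pi{2D},\frac\pi{2D}]$ and independent of the radius. Thus
$$R^2\le2\,\mathbb E\sin^2\varphi\le2\,\mathbb E\varphi^2=\frac{\pi^2}{6D^2}.\qquad∎$$

## 5. Proof of Theorem 4

Identify matrices with $\mathbb R^{d_1}\otimes\mathbb R^{d_2}$, and write $P_V$ for the orthogonal projection onto a subspace $V$. The tangent space is
$$T=U_1\otimes\mathbb R^{d_2}+\mathbb R^{d_1}\otimes U_2.$$
By independence, the Fisher information is $\mathcal I=P_T(\Sigma_1\otimes\Sigma_2)P_T$.

*The radius.* If both $\Sigma_i$ are invertible, then $J>0$. If $\Sigma_1v=0$ with $v\neq0$, then $v\otimes u\in T$ is a null vector for every $u\in U_2$. The same argument applies to $\Sigma_2$. So a product law is ill-posed exactly when one factor lives on a hyperplane through the origin. Moving the $i$-th factor to such a hyperplane costs at least $\lambda_i$, and projecting along a least eigenvector attains this cost. Hence $R^2=\min(\lambda_1,\lambda_2)$.

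*The inverse information.* Assume $R>0$. For $S\succ0$ and a subspace $V$,
$$(P_VSP_V)^\dagger=S^{-1/2}P_{S^{1/2}V}S^{-1/2}.\tag{5}$$
Indeed, if the columns of $W$ are an orthonormal basis of $V$, both sides equal $W(W^\top SW)^{-1}W^\top$.

Put $K_i=(P_{U_i}\Sigma_iP_{U_i})^\dagger$. Then $\|K_i\|=1/\gamma_i$, and (5) gives $0\preceq K_i\preceq\Sigma_i^{-1}$.

Let $Q_i$ be the projection onto $\Sigma_i^{1/2}U_i$. The projections $Q_1\otimes I$ and $I\otimes Q_2$ commute, and their ranges sum to $(\Sigma_1\otimes\Sigma_2)^{1/2}T$. The projection onto that sum is therefore $Q_1\otimes I+I\otimes Q_2-Q_1\otimes Q_2$. By (5),
$$\mathcal I^\dagger=K_1\otimes\Sigma_2^{-1}+\Sigma_1^{-1}\otimes K_2-K_1\otimes K_2 .\tag{6}$$
Note that $1/J=\|\mathcal I^\dagger\|$.

*Lower bound.* Since $K_1\preceq\Sigma_1^{-1}$, formula (6) gives $\mathcal I^\dagger\succeq K_1\otimes\Sigma_2^{-1}$. Hence $1/J\ge1/(\gamma_1\lambda_2)$. By symmetry, $1/J\ge1/(\gamma_2\lambda_1)$.

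*Upper bound.* By (6),
$$\mathcal I^\dagger\preceq\lambda_2^{-1}K_1\otimes I+\lambda_1^{-1}I\otimes K_2-K_1\otimes K_2 .$$
The eigenvalues of the right side have the form $a/\lambda_2+b/\lambda_1-ab$, with $0\le a\le1/\gamma_1$ and $0\le b\le1/\gamma_2$. Since $\gamma_i\ge\lambda_i$, this expression is nondecreasing in both variables on that rectangle. Put $s_i=\gamma_i/\lambda_i\ge1$, and assume without loss of generality that $s_1\le s_2$. Then
$$\frac{\min(\gamma_1\lambda_2,\gamma_2\lambda_1)}J\le s_1\Big(\frac1{s_1}+\frac1{s_2}-\frac1{s_1s_2}\Big)=1+\frac{s_1-1}{s_2}\le2-\frac1{s_1}.$$

*Optimality.* Take $M_\star=e_1e_1^\top$ and
$$\Sigma_1^{-1}=\Sigma_2^{-1}=\begin{pmatrix}1&c\epsilon\\c\epsilon&\epsilon^2\end{pmatrix},\qquad0<c<1 .$$
Then $\gamma_i=\gamma=1/(1-c^2)$, and $\lambda_i=\lambda\to1$ as $\epsilon\to0$. Testing (6) on $e_1\otimes e_1$ gives
$$\gamma\lambda/J\ge\lambda(2-1/\gamma)=\lambda(1+c^2).$$
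Let $\epsilon\to0$ and then $c\to1$. ∎

## 6. Proof of Theorem 5

The tangent space consists of the symmetric matrices $\Delta$ with $P_{U^\perp}\Delta P_{U^\perp}=0$. Equivalently, it consists of the quadratic forms that vanish on $U^\perp$. These have rank at most $2r$. The model is an invariant polynomial model of degree $2$.

**(a)** Theorem 2 gives the bounds on $R$. For $\Delta\in T$,
$$\mathbb E(x^\top\Delta x)^2=2\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_F^2+(\operatorname{tr}\Sigma\Delta)^2\ge\lambda\gamma\|\Delta\|_F^2 .$$
The inequality is Theorem 4 with $\Sigma_1=\Sigma_2=\Sigma$ and $U_1=U_2=U$.

For the upper bound, choose unit vectors $u\in U$ and $v$ with $u^\top\Sigma u=\gamma$ and $\Sigma v=\lambda v$. Put $c=\langle u,v\rangle$ and $\Delta=uv^\top+vu^\top$. Then
$$\|\Delta\|_F^2=2(1+c^2),\qquad \mathbb E(x^\top\Delta x)^2=4(\gamma\lambda+2\lambda^2c^2)\le4\gamma\lambda(1+2c^2).$$
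Since $c^2\le1$, the ratio is at most $3\gamma\lambda$.

**(b)** If $r=1$, a minimizing direction is $\Delta=uv^\top+vu^\top$ for some unit vectors $u,v$, and $\|\Delta\|_F\le2$. Hence
$$J\ge\mathbb E\langle u,x\rangle^2\langle v,x\rangle^2\ge\Big(\mathbb E\min\{\langle u,x\rangle^2,\langle v,x\rangle^2\}\Big)^2\ge R^4 .$$

For general $r$, let $\Delta$ be a minimizing direction with $\|\Delta\|_F=1$, and put $q(x)=x^\top\Delta x$. Then $\mathbb E|q|\le\sqrt J$. After changing the sign of $\Delta$ if necessary,
$$a:=\lambda_{\max}(\Delta)=\|\Delta\|_{\rm op}\ge(2r)^{-1/2}.$$
Let $e$ be a corresponding unit eigenvector, and put $b=\max(0,-\lambda_{\min}(\Delta))\le a$.

We claim that $b\,\rho_q(x)^2\le|q(x)|$. We may assume $b>0$. If $q(x)>0$, choose a unit eigenvector $v$ for the eigenvalue $-b$ with $\langle v,x\rangle\ge0$. Then $q(x+tv)\le q(x)-bt^2$ for $t\ge0$, so $q$ has a zero within $\sqrt{q(x)/b}$ of $x$. If $q(x)<0$, argue in the same way with $\pm e$, using $a\ge b$. This proves the claim, and Lemma 6 gives
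$$bR^2\le\sqrt J .\tag{7}$$

Put $\tau=\mathbb E|x|^2$ and $\sigma=\mathbb E\langle e,x\rangle^2$. By (4), $R^2\le\sigma\le\tau$. Since
$$q(x)\ge a\langle e,x\rangle^2-b\big(|x|^2-\langle e,x\rangle^2\big),$$
we have
$$aR^2\le a\sigma\le\sqrt J+b(\tau-\sigma)\le\sqrt J+b(\tau-R^2).$$
Multiply by $R^2$ and use (7). This gives $aR^4\le\tau\sqrt J$, and so $R^8\le2r\tau^2J$.

**(c)** Dilating a well-posed law by $\epsilon$ multiplies $R$ by $\epsilon$ and $J$ by $\epsilon^4$. This settles the case $r=1$.

Let $r\ge2$ and $d\ge3$. Choose orthonormal coordinates with $U^\perp\subset\operatorname{span}(e_2+e_3,e_4,\dots,e_d)$. For $0<\epsilon\le1$, the form
$$q_\epsilon(x)=x_1^2+\epsilon^2(x_2^2-x_3^2)$$
lies in $T$ and has norm at least $1$. Let $\nu$ be a law whose support is $\{y:q_1(y)=0,\ |y|\le1\}$. Put $S_\epsilon=\operatorname{diag}(\epsilon,1,\dots,1)$ and
$$\mu_\epsilon=\tfrac12(S_\epsilon)_\#\nu+\tfrac12\delta_{\epsilon e_2}.$$
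Since $q_\epsilon\circ S_\epsilon=\epsilon^2q_1$ and $q_\epsilon(\epsilon e_2)=\epsilon^4$, we have $J(\mu_\epsilon)\le\epsilon^8/2$. It therefore suffices to show that $\liminf_{\epsilon\to0}R(\mu_\epsilon)/\epsilon>0$.

Suppose not. By Lemma 6, along a sequence $\epsilon\to0$ there are nonzero quadratic forms $p_\epsilon$ with
$$\mathbb E_{\mu_\epsilon}\rho_{p_\epsilon}^2=o(\epsilon^2).\tag{8}$$
Normalize them so that $\tilde p_\epsilon=p_\epsilon\circ S_\epsilon$ has norm $1$, and pass to a subsequence with $\tilde p_\epsilon\to\tilde p\neq0$.

For $|y|\le1$, a nearest zero of $\tilde p_\epsilon$ has norm at most $2$. Also $\|S_\epsilon^{-1}\|=1/\epsilon$. Hence
$$|\tilde p_\epsilon(y)|\le3\rho_{\tilde p_\epsilon}(y)\le3\epsilon^{-1}\rho_{p_\epsilon}(S_\epsilon y).$$
By (8), $\tilde p$ vanishes on $\operatorname{supp}\nu$, and hence on the whole cone $\{q_1=0\}$.

It follows that $\tilde p=cq_1$ with $c\neq0$. To see this, write $y=(y_1,y')$ and choose $c$ so that $\tilde p-cq_1=y_1\ell(y')+Q(y')$, with $\ell$ linear and $Q$ quadratic. This expression vanishes at both values $y_1=\pm\sqrt{y_3^2-y_2^2}$ on the open set $|y_3|>|y_2|$. So $\ell=Q=0$.

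Now apply (8) to the atom at $\epsilon e_2$. By homogeneity, $p_\epsilon$ has zeros $z_\epsilon\to e_2$. The points $y_\epsilon=S_\epsilon^{-1}z_\epsilon$ are zeros of $\tilde p_\epsilon$. Their second coordinate tends to $1$, and their coordinates $3,\dots,d$ tend to $0$. Whatever the first coordinate does, $q_1(y_\epsilon/|y_\epsilon|)\to1$. Therefore
$$0=\tilde p_\epsilon(y_\epsilon/|y_\epsilon|)\to c\ne0,$$
a contradiction. ∎
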